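# Short proofs for Minimum Sum Vertex Cover near cluster, complete and split graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aute, Köhler and Panolan used integer quadratic programming to prove that Minimum Sum Vertex Cover is fixed-parameter tractable in the size of a cluster modulator plus the largest remaining clique size. We give a short proof that uses only enumeration and sorting. We also give short proofs of their theorems on clique modulators and split modulators. All four running times improve.

## 1. Known and new results

Let $G=(V,E)$ be a simple graph on $n$ vertices. An *ordering* is a bijection $\phi:V\to\{1,\dots,n\}$. Minimum Sum Vertex Cover (MSVC) [6] asks for an ordering that minimizes
$$\mu(\phi)=\sum_{uv\in E}\min\{\phi(u),\phi(v)\}.$$
We write $\mathrm{OPT}$ for the minimum. The weighted version, WMSVC, minimizes $\mu(\phi)+\sum_v w(v)\phi(v)$ for given weights $w(v)\ge0$.

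Throughout, $M\subseteq V$ is a set of $k$ vertices, called the *modulator*. Running times are stated for $k\ge1$. We prove the following.

**Theorem 1 (main theorem).** If $G-M$ is a disjoint union of cliques of size at most $d$, then MSVC can be solved in time $2^{O(k^2d(k+d))}n^{O(1)}$. In particular, it is fixed-parameter tractable in $k+d$.

**Theorem 2.** If $G-M$ is a clique, then MSVC can be solved in time $2^{O(k^3)}n^{O(1)}$.

**Theorem 3.** If $G-M$ is a clique, then WMSVC can be solved with $n^{k+O(1)}$ arithmetic operations.

**Theorem 4.** If $G-M$ is a split graph, then MSVC can be solved in time $n^{O(k^3)}$.

### Previous results

These are Theorems 1–4 of Aute, Köhler and Panolan [1], with better bounds. To my knowledge, [1] has the best previous bounds and the only previous proofs of tractability in the settings of Theorems 1, 3 and 4. Tractability in the setting of Theorem 2 is due to Aute and Panolan [2]. For $d=1$, where $M$ is a vertex cover, Biniaz et al. [3] give a faster algorithm, with running time $2^{O(k\log k)}+O(n+|E|)$.

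The table omits polynomial factors and uses $B=\big(\binom{2^k+d}{d}-1\big)(k+1)^d$.

| Theorem | Bound from the proof in [1] | Bound here |
|---|---|---|
| 1 | $k!\,[B(k+d)]^{O(B)}$ | $2^{O(k^2d(k+d))}$ |
| 2 | $2^{O(k2^k)}$ | $2^{O(k^3)}$ |
| 3 | $n^{O(k2^k)}$ | $n^k$ |
| 4 | $n^{2^{O(k^3)}}$ | $n^{O(k^3)}$ |

### What is new

The proof of Theorem 1 in [1] fixes an order of $M$ and classifies the ways to distribute a clique among the resulting blocks. It then expresses the cost as a quadratic function of the numbers of cliques distributed in each way, and calls an algorithm for integer quadratic programming.

We show that this optimization is unnecessary. The directions of the edges at $M$ determine an optimal solution by sorting, and up to symmetry there are few choices for these directions. Sections 2 and 3 contain the whole proof, which uses no outside result.

For Theorem 2, we observe that the cost becomes linear after a small guess. For Theorem 4, two exchange arguments replace the eleven lemmas of [1, Section 5] and their use of a theorem of Zhang and Cao [9].

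No lemma of [1] is assumed. Theorems 3 and 4 use one classical result [8]: a minimum-cost perfect matching in $K_{n,n}$ can be found with $n^{O(1)}$ arithmetic operations.

## 2. Orientations

The view of MSVC as an orientation problem appears in [4], and the monotonicity in the next lemma is standard [2, 6].

Let $D$ be any orientation of $G$, and let $r(v)$ be the out-degree of $v$. Charge each arc the position of its tail:
$$c(\phi,D)=\sum_{u\to v}\phi(u)=\sum_v r(v)\phi(v).$$
Then $c(\phi,D)\ge\mu(\phi)$, with equality exactly when every arc points forward in $\phi$. So the minimum of $c$ over all pairs $(\phi,D)$ is $\mathrm{OPT}$.

For fixed $D$, the minimum over $\phi$ is attained by every ordering that *sorts* $D$, meaning that it lists the vertices by non-increasing out-degree. This minimum depends only on the multiset of out-degrees. Call $D$ *optimal* if it equals $\mathrm{OPT}$.

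**Lemma 1.** Let $D$ be optimal. Every ordering that sorts $D$ is optimal, and all arcs point forward in it. Moreover, $r(u)>r(v)$ for every arc $u\to v$.

*Proof.* If $\phi$ sorts $D$, then $\mathrm{OPT}\le\mu(\phi)\le c(\phi,D)=\mathrm{OPT}$, which gives the first assertion. If $r(u)\le r(v)$, then some ordering that sorts $D$ puts $v$ before $u$, so $u\to v$ is not an arc. ∎

## 3. Proof of the main theorem

In this section, "clique" means a component of $G-M$. Let $D$ be an optimal orientation. For $v\in M$, let $S_v$ be the set of out-neighbours of $v$ outside $M$.

**Step 1. Either $S_v=N(v)\setminus M$, or $|S_v|<k+d$.**

If $S_v\neq N(v)\setminus M$, there is an arc $u\to v$ with $u\notin M$. By Lemma 1,
$$|S_v|\le r(v)<r(u)\le\deg(u)<k+d.$$

**Step 2. The arcs incident with $M$ suffice to recover an optimal orientation.**

For $u\notin M$, let $a(u)$ be the number of arcs from $u$ to $M$. List each clique by non-increasing $a$, breaking ties arbitrarily, and reorient its edges forward along this list. We claim that the resulting orientation $D'$ is optimal.

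Let $\phi$ sort $D$. Obtain $\phi'$ by writing each clique's list, in order, into the positions that the clique occupies in $\phi$. Compare $c(\phi',D')$ with $c(\phi,D)$:

- Arcs with tail in $M$ cost the same.
- Arcs inside a clique cost the same in total, since in both cases each pair of its positions is charged the smaller one.
- Arcs from the cliques to $M$ cost $\sum_u a(u)\phi'(u)\le\sum_u a(u)\phi(u)$, since the lists are sorted.

Hence $c(\phi',D')\le \mathrm{OPT}$, as claimed.

**Step 3. Up to symmetry, there are few choices for these arcs.**

As in [1], the *type* of a clique is the multiset of its vertices' neighbourhoods in $M$. There are at most $(2^k+1)^d$ types. Cliques of the same type can be permuted arbitrarily by automorphisms of $G$ that fix every vertex of $M$.

Mark the vertices of $k(k+d)$ cliques of each type, or of all cliques of that type if there are fewer. The number of marked vertices is $m=2^{O(kd)}$. The sets $S_v$ of size less than $k+d$ together meet at most $k(k+d)$ cliques. After applying an automorphism to $D$, we may therefore assume that these sets contain only marked vertices.

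**The algorithm.** Try every orientation of $G[M]$ together with every choice of sets $(S_v)_{v\in M}$, where $S_v$ is either $N(v)\setminus M$ or a set of fewer than $k+d$ marked neighbours of $v$. Each trial orients all edges incident with $M$. Orient the cliques as in Step 2, and sort the vertices by out-degree. Return the cheapest ordering found.

By Steps 1 and 3, some trial agrees with an optimal orientation on all edges incident with $M$. By Step 2 and Lemma 1, that trial gives an optimal ordering. Each trial takes polynomial time, and the number of trials is at most
$$2^{k^2}(m+1)^{k(k+d)}=2^{O(k^2d(k+d))}.$$
This proves Theorem 1. ∎

## 4. Clique modulators

We use Horn's scheduling rule [7] and include its proof.

**Lemma 2 (Horn).** Suppose we are given a rooted forest on $V$ and integers $b(v)$. Among the orderings $\psi$ in which each vertex precedes its parent, one maximizing $\sum_v b(v)\psi(v)$ can be found in polynomial time.

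*Proof.* Regard each node as a string of vertices, initially of length one. Add the empty string as a common root. A feasible arrangement concatenates the strings so that each precedes its parent. Write $b(A)=\sum_{v\in A}b(v)$.

Choose a non-root string $A$ with the largest mean $b(A)/|A|$. Suppose that in a feasible arrangement the string $C$ right after $A$ is not its parent. Then $C$ is not the root, which comes last. Swapping $A$ and $C$ preserves feasibility and changes the objective by $|C|\,b(A)-|A|\,b(C)\ge0$.

So some best arrangement has $A$ immediately before its parent. Glue $A$ to the front of its parent, contract that tree edge, and repeat. ∎

**Proof of Theorem 2.** Let $Q=V\setminus M$, and let $\phi$ sort an optimal orientation.

*Each $v\in M$ is followed by at most $k$ non-neighbours.* Suppose that $q$ vertices of $Q$ follow $v$. The first of them, if there is one, has out-degree at least $q-1$. So $r(v)\ge q-1$, while at most $q+k-1$ vertices follow $v$ in all. This proves the assertion. (The same count is applied to a single class of twins in [1].)

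Let $X$ consist of $M$ and all vertices that follow a non-neighbour in $M$, listed in the order of $\phi$. Then $|X|\le k^2+k$. Call an ordering *admissible* if it respects this list and every vertex outside $X$ precedes all its non-neighbours, which lie in $M$. The ordering $\phi$ is admissible.

Each non-adjacent pair has the same relative order in all admissible orderings. So the number $b(v)$ of non-neighbours following $v$ depends only on the list $X$. For admissible $\psi$ we get
$$\mu(\psi)=\sum_v\psi(v)\big(n-\psi(v)-b(v)\big)=\sum_{i=1}^n i(n-i)-\sum_v b(v)\psi(v).\tag{1}$$

Define the parent of a vertex of $X$ to be its successor in $X$, and the parent of any other vertex to be its first non-neighbour in $X$, when these exist. An ordering is admissible exactly when each vertex precedes its parent. Given $X$, Lemma 2 therefore finds an optimal ordering.

Finally, vertices of $Q$ with the same neighbourhood in $M$ are interchangeable. Up to automorphism, $X$ is thus described by a word of length at most $k^2+k$ over an alphabet of $k+2^k$ letters. Try all $2^{O(k^3)}$ words that describe a list of distinct vertices containing $M$, and return the cheapest ordering found. ∎

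### The structure theorem of [1]

The algorithm does not need [1, Theorem 5], but that theorem follows from the proof above. A *class* is a maximal set of vertices of $Q$ with the same neighbourhood in $M$. A *block* of an ordering is a maximal run of vertices of $Q$.

**Corollary.** In some optimal ordering, all but at most $k$ vertices of each class lie in the first block meeting that class, and each class is consecutive within each block.

*Proof.* Take $X$ as above, and let $A$ be a class. The vertices of $A\cap X$ are those following the first non-neighbour of $A$, if it has one. So there are at most $k$ of them, and they follow $A\setminus X$ in every admissible ordering.

The vertices of $A\setminus X$ are sibling leaves with equal $b$. Gluing never raises the largest non-root mean. So once Horn's rule picks one of these leaves, it can pick the others next, which makes $A\setminus X$ consecutive.

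Now sort each block by non-decreasing $b$, breaking ties by class. This preserves the order of every non-adjacent pair, so (1) still applies and the cost does not increase. Since $b$ is constant on each class within a block, each class becomes consecutive there. ∎

## 5. Weights and split modulators

Fixing the positions of a few vertices and then filling the gaps is an idea used for vertex covers in [5].

**Lemma 3.** Let $Q$ be a clique, and fix the positions $\phi(v)$ of all $v\notin Q$. A cheapest completion for WMSVC can be found with $n^{O(1)}$ arithmetic operations.

*Proof.* The edges inside $Q$ have the same total cost in every completion. So do the edges and weights outside $Q$. The remaining cost is a sum over $u\in Q$, where placing $u$ at the free position $p$ costs
$$p\,w(u)+\sum_{v\in N(u)\setminus Q}\min\{p,\phi(v)\}.$$
Take a minimum-cost perfect matching between $Q$ and the free positions. ∎

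**Proof of Theorem 3.** Try the at most $n^k$ placements of $M$, and apply Lemma 3. ∎

Now let $V\setminus M$ be partitioned into a clique $Q$ and an independent set $I$. As in [1], we show that only $O(k^3)$ vertices of $I$ need to cover an edge. Part (a) below is an orientation version of an exchange argument in [1].

**Lemma 4.** In some optimal orientation, at most $K=k(k+2)(2k+1)$ vertices of $I$ have positive out-degree.

*Proof.* Choose an optimal orientation $D$ with the fewest arcs leaving $I$. Call $r(v)$ the *level* of $v$. By Lemma 1, arcs go to strictly lower levels, so the vertices of $Q$ have distinct levels. It suffices to prove (a) and (b) below.

**(a) At most $k(k+2)$ positive levels meet $I$.**

A vertex $u\in I$ on level $\ell$ has at least $\ell-k$ out-neighbours in $Q$. Hence:

> (∗) All but at most $k$ of the levels $0,\dots,\ell-1$ contain an out-neighbour of $u$ in $Q$.

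Call a level a *gap* if it contains no vertex of $Q$. We claim that if $\ell>k$, then one of the levels $\ell-1,\dots,\ell-k-1$ is a gap.

Suppose not. For $1\le j\le k+1$, let $x_j\in Q$ have level $\ell-j$, and put $x_0=u$. By (∗), there is an arc $u\to x_t$ for some $t$. Then all of $x_0,\dots,x_{t-1}$ have arcs to $x_t$. Reverse these $t$ arcs. The vertex $x_t$ rises to level $\ell$, and each of $x_0,\dots,x_{t-1}$ drops one level. The multiset of out-degrees is unchanged, so the orientation is still optimal. It has fewer arcs leaving $I$, a contradiction.

By (∗), at most $k$ gaps lie below the highest level meeting $I$. Every positive level meeting $I$ is either one of $1,\dots,k$, or one of the $k+1$ levels just above such a gap. This gives at most $k+k(k+1)$ levels.

**(b) Each level $\ell>0$ contains at most $2k+1$ vertices of $I$.**

Let $\phi$ sort $D$. Let $u_1,u_2,\dots$ be the vertices of $I$ of level at most $\ell$, in the order of $\phi$. Put $r_i=r(u_i)$, and let $q_i$ be the number of vertices of $Q$ after $u_i$. Move all the $u_i$ to the end, keeping the order of the other vertices. We bound the change in $\mu$.

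No edge with an unmoved tail increases in cost. An edge inside $Q$ saves one unit for each $u_i$ that preceded both its ends. These edges therefore save $\sum_i\binom{q_i}{2}$ in total.

Consider the $r_i$ edges leaving $u_i$, each of which used to cost $\phi(u_i)$. There were $\phi(u_i)-i$ unmoved vertices before $u_i$ and at most $q_i+k$ after it. The heads of these edges are unmoved, so they now have distinct positions at most $\phi(u_i)-i+q_i+k$. The total cost of these edges thus rises by at most
$$\sum_{j=1}^{r_i}\big((q_i-j)+(k+1-i)\big)\le\binom{q_i}{2}+r_i(k+1-i).$$

The binomial terms cancel against the savings. Since $\phi$ is optimal,
$$\sum_i r_i\,(k+1-i)\ge0.$$
Suppose $r_1=\dots=r_{2k+2}=\ell$. Then the first $2k+1$ terms sum to zero, the next is negative, and no later term is positive. This is a contradiction. ∎

**Proof of Theorem 4.** Try every $S\subseteq I$ with $|S|\le K$. Put $I\setminus S$ in the last positions, in any order. Try every placement of $M\cup S$ in the other positions, complete it by Lemma 3 with $w=0$, and return the cheapest ordering found. There are $n^{O(k^3)}$ trials.

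Take the orientation of Lemma 4, and let $S$ be the set of vertices of $I$ with positive out-degree. The vertices of $I\setminus S$ have out-degree zero, so some ordering that sorts the orientation puts them last in the chosen order. That ordering is optimal, and one trial agrees with it outside $Q$. ∎

## 6. Finding the modulator

If $M$ is not given, standard methods find a smallest one within the stated time bounds.

- **Theorem 1.** Branch on the vertices of an induced three-vertex path. If there is none, branch on $d+1$ vertices of a component that is too large. This takes time $(d+2)^kn^{O(1)}$.
- **Theorems 2 and 3.** Branch on the two ends of a non-edge.
- **Theorem 4.** Try all vertex sets in order of size. Partitioning the remaining vertices into a clique and an independent set is a 2-SAT instance.

## References

1. S. Aute, N. Köhler and F. Panolan. Parameterized algorithms for minimum sum vertex cover on dense graphs. arXiv:2611.34312, 2026.
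2. S. Aute and F. Panolan. Parameterized algorithms for minimum sum vertex cover. *Theoretical Computer Science*, 2025. arXiv:2401.05085.
3. A. Biniaz, J.-L. De Carufel, A. Maheshwari, S. Odak and M. Smid. Minimum sum vertex cover via minimum vertex cover. *ISAAC 2026*. arXiv:2609.27117.
4. J. Cardinal, S. Fiorini and G. Joret. Minimum entropy orientations. *Operations Research Letters* 36, 2008. arXiv:0802.1237.
5. Y. Cao, L. Gai, J. Liu and J. Wang. Minimum sum vertex cover: kernelization and parameterized algorithms. arXiv:2403.18497, 2024.
6. U. Feige, L. Lovász and P. Tetali. Approximating min sum set cover. *Algorithmica* 40, 2004.
7. W. A. Horn. Single-machine job sequencing with treelike precedence ordering and linear delay penalties. *SIAM Journal on Applied Mathematics* 23, 1972.
8. J. Munkres. Algorithms for the assignment and transportation problems. *Journal of the Society for Industrial and Applied Mathematics* 5, 1957.
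9. Zhang and Cao. Minimum sum set cover: structures and algorithm. arXiv:2605.21920, 2026.
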